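\documentclass{amsart}
\usepackage{amsmath,amssymb,soul}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\TT}{\mathbb T}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\hL}{\widehat L}
\newcommand{\e}{\varepsilon}
\newcommand{\CAR}{\mathcal C(A_\R)}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{notation}[lemma]{Notation}

\title[A Continuous Cluster Algebra of Type $A$]{A Continuous Cluster Algebra of Type $A$:\\ Cluster Tori, Laurent Phenomenon, and Positivity}
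\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Igusa, Rock, and Todorov anticipated a cluster algebra to accompany their continuous cluster category.
We construct one as an algebra of functions on a Hilbert space of Schr\"odinger potentials.
For every maximal lamination, the variables of a cluster containing it identify an open subset of this space with an infinite-dimensional torus.
On every such torus, every cluster variable is the integral of Laurent monomials against a unique positive measure.
We determine when the variables of the leaves alone separate points; in general the half-open intervals of an $\mathbf E$-cluster are needed.
Finally, we embed the cluster algebras of types $A_n$ and $A_\infty$ and show that, with its frozen variable inverted, the algebra is dense in its upper cluster algebra.
\end{abstract}

\maketitle

\section{Introduction}
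\subsection{History}
In a cluster algebra each cluster is a system of coordinates on a torus, and each cluster variable is a Laurent polynomial in these coordinates \cite{FZ1}.
The coefficients are positive \cite{LS,GHKK}.
In type $A_n$ they count submodules \cite{CC}, or $T$-paths in a triangulated polygon \cite{Sch}.

Igusa and Todorov replaced triangulations by laminations in their continuous cluster category $\mathcal C_\pi$ \cite{IT}.
With Rock they built a finer category $\CAR$, defined its $\mathbf E$-clusters, and embedded the earlier cluster theories of type $A$ in it \cite{IRT}.
Their stated purpose was to prepare for a continuous cluster \emph{algebra} that receives the known cluster algebras of type $A$ \cite[Sections 1.3 and 6]{IRT}.

Generators and relations are not the obstacle, since one may take a colimit of algebras of finite rank \cite{GG,Gr}.
The obstacle is that an arc usually crosses infinitely many members of a cluster, so no finite sequence of mutations expresses its variable in that cluster.
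J{\o}rgensen and Palu constructed a cluster map on the objects that can be reached by mutation \cite{JP}.
\c{C}anak\c{c}{\i} and Felikson obtained coordinates and convergent positive Laurent series for surfaces whose marked points have finitely many accumulation points, using triangulations without infinite zig-zags \cite{CF}.
Paquette and Y{\i}ld{\i}r{\i}m studied a character for completed discrete cluster categories \cite{PY}.
In the continuum, Igusa and Rock proposed a formal integral as the character of a representation of a continuous quiver and checked some exchange relations \cite{IR}.

There is related work in geometry.
Ovsienko and Tabachnikov described continuous frieze patterns by Hill's equation \cite{OT}.
Lambda lengths on a tessellation of the disc go back to Penner \cite{Pe} and were studied further in \cite{SWW}.
Vargas Pallete, Wang, and Wolfram showed that on a locally finite ideal triangulation they determine a circle diffeomorphism up to a M\"obius map \cite[Proposition 4.6]{VWW}.
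For a closed surface, every maximal lamination gives shear coordinates \cite{Bo}.

\subsection{Contributions}
We identify the vertex set of the straight continuous quiver with $(0,1)$.
For a complex potential $q$ in the Sobolev space $\cQ=H^{-1}(0,1)$, let $X(a,b)$ be the value at $b$ of the solution of $y''=qy$ that vanishes with unit slope at $a$.
This is the frieze entry of \cite{OT}, which we regard as a function of $q$.
The continuous cluster algebra $\cA$ is generated by these functions.
We also use the normalized variables $u(a,b)=X(a,b)/(b-a)$.

A lamination is a maximal set $L$ of open intervals, any two of which are nested or disjoint.
We assume nothing else about $L$.
It may have infinite zig-zags, foliated regions, or Cantor sets of leaves.
The $\mathbf E$-clusters that we treat are those containing a lamination.
Such a cluster records the values of $u$ on $L$, and its half-open intervals record certain first derivatives (Proposition \ref{prop:ratio}).
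We call these data the jet of $u$ along $L$.
In Section \ref{sec:torus} we define an explicit Hilbert space $\ft_L$ of jets and a torus $\TT_L=\exp\ft_L$.
Our first result says that the jet of $u$ may be prescribed freely.

\begin{theorem}[Theorem \ref{thm:chart}]
For every lamination $L$, taking the jet of $u$ along $L$ is a biholomorphism
\[ U_L=\{q\in\cQ: X(J)\neq0\text{ for all }J\in L\}\longrightarrow\TT_L. \]
\end{theorem}

Laurent monomials $u^\gamma$ on this torus are convergent products of integer powers of the normalized variables of the cluster, including products over a continuum.
Their exponents form a group $\Lambda_L$ (Definition \ref{def:monomial}).
Our second result is the Laurent phenomenon together with positivity.

\begin{theorem}[Theorem \ref{thm:laurent}]
For every lamination $L$ and all $0\leq c<d\leq1$ there is a unique probability measure $\mu$ on $\Lambda_L$, with all exponential moments finite, such that
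\[ X(c,d)=(d-c)\int_{\Lambda_L}u^\gamma\,d\mu(\gamma)\qquad\text{on }U_L. \]
\end{theorem}

The measure comes from an explicit random path, which plays the part of Schiffler's $T$-paths.
For the cluster of projectives we recover an integral of the kind proposed in \cite{IR}.
Integrals cannot be avoided, even when $L$ is countable (Example \ref{xmp:laurent}).

The category $\mathcal C_\pi$ contributes only open intervals to $\CAR$.
Our third result shows that the additional objects of $\CAR$ are needed.
It uses two measures $\lambda^\pm$ on $L$ that record the continuous motion of the right and left ends of the leaves (Definition \ref{def:lambda}).

\begin{theorem}[Theorem \ref{thm:leaves}]
The variables $X(J)$, $J\in L$, separate the points of $U_L$ if and only if $\lambda^+$ and $\lambda^-$ are mutually singular.
\end{theorem}

Finally, we obtain the embeddings anticipated in \cite{IRT} and identify the space glued from the tori.

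\begin{theorem}[Theorems \ref{thm:embed} and \ref{thm:upper}]
The algebra $\cA$ contains the cluster algebras of types $A_n$ and $A_\infty$ with boundary coefficients.
The sets $U_L$ cover $\cQ^\times=\{X(0,1)\neq0\}$, and $\cA[X(0,1)^{-1}]$ is dense in the algebra of holomorphic functions on $\cQ^\times$.
\end{theorem}

\subsection{Future Work}
Some $\mathbf E$-clusters contain no lamination (Example \ref{xmp:laminations}), and we do not attach tori to them.
We also leave open the quantization of $\cA$ and the construction of a continuous cluster algebra of type $D$.

\section{Clusters and Laminations}
In this section we recall $\mathbf E$-clusters and prove the combinatorial facts about laminations that we need.

\subsection{$\mathbf E$-Clusters}
Let $A_\R$ have the straight descending orientation, and identify $\R$ with $(0,1)$ by an increasing homeomorphism.
The indecomposables of $\CAR$ are the modules $M_I$, one for each nonempty interval $I\subset(0,1)$.
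We identify $M_I$ with $I$.
The reader may take the following as a definition.

\begin{proposition}[{\cite[Section 4.1]{IRT}, \cite[Section 2.1]{R}}]\label{prop:compatible}
Intervals $I$ and $I'$ are $\mathbf E$-compatible if and only if one contains the other or $I\cup I'$ is not an interval.
\end{proposition}

An $\mathbf E$-cluster is a maximal set of pairwise $\mathbf E$-compatible intervals.
Two open intervals are compatible exactly when they are nested or disjoint.
Otherwise we say they \ul{cross}.

\begin{definition}
A \ul{lamination} is a maximal set of pairwise noncrossing nonempty open intervals in $(0,1)$.
Its members are its \ul{leaves}.
\end{definition}

The interval $(0,1)$ is a leaf of every lamination.
By Zorn's lemma, each noncrossing set of open intervals lies in a lamination and each lamination lies in an $\mathbf E$-cluster.
This applies to the clusters of $\mathcal C(A_n)$, $\mathcal C(A_\infty)$, and $\mathcal C_\pi$, whose members are sent to noncrossing open intervals in \cite[Section 6]{IRT}.

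\begin{example}\label{xmp:laminations}
The \ul{fan} $\{(0,t):0<t\leq1\}$ is the lamination in the cluster of projectives.
The \ul{rainbow} is $\{(t,1-t):0\leq t<\frac12\}$.
The \ul{dyadic lamination} consists of the intervals $(j2^{-n},(j+1)2^{-n})$.
The intervals $(0,t]$ and $\{t\}$ for $0<t<1$, together with $(0,1)$, form an $\mathbf E$-cluster that contains no lamination.
\end{example}

\subsection{Branch Points, Tips, and Paths}
From now on $L$ is a lamination.

\begin{notation}
Let $\Delta=\{(a,b)\in\R^2:0\leq a\leq b\leq1\}$.
We regard $J=(a,b)\in\Delta$ as an open interval of length $|J|=b-a$, degenerate if $a=b$.
Elements of $\Delta$ are ordered by inclusion of the closed intervals $[a,b]$.
Let $\hL$ be the union of $L$ and the diagonal of $\Delta$.
It is compact, because crossing is an open condition and $L$ is maximal.
\end{notation}

\begin{definition}
Let $0<t<1$.
The leaves containing $t$ form a chain.
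Let $a_t$ be the supremum of their left ends and $b_t$ the infimum of their right ends.
Set
\[ J_t=(a_t,b_t),\qquad J_t^-=(a_t,t),\qquad J_t^+=(t,b_t). \]
We call $t$ a \ul{branch point} if $a_t<t<b_t$, a \ul{right tip} if $a_t<t=b_t$, and a \ul{left tip} if $a_t=t<b_t$.
\end{definition}

The functions $a_t$ and $b_t$ are semicontinuous, so these three sets are Borel.

\begin{lemma}\label{lem:points}
The intervals $J_t$ and $J_t^\pm$ lie in $\hL$.
If $J_t^\pm$ is nondegenerate, then a leaf contains $t$ if and only if it strictly contains $J_t^\pm$.
There are only countably many branch points.
\end{lemma}
\begin{proof}
We have $J_t\in\hL$ by compactness.
A leaf crossing $J_t^\pm$ cannot contain $t$, so it would cross $J_t$.
Thus $J_t^\pm\in\hL$.

A leaf containing $t$ strictly contains $J_t^\pm$.
Conversely, suppose a leaf strictly contains the nondegenerate interval $J_t^-$ but does not contain $t$.
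Then it is $(a,t)$ with $a<a_t$.
Every leaf containing $t$ must contain $(a,t)$, which contradicts the definition of $a_t$.
The case of $J_t^+$ is symmetric.

For each branch point choose rationals $r\in J_t^-$ and $r'\in J_t^+$.
If $t<t'$ had the same pair, then $t'\in J_t$ and $t\in J_{t'}^-$.
This gives $J_{t'}\subset J_t\subset J_{t'}^-$, which is absurd.
\end{proof}

\begin{lemma}\label{lem:path}
Let $J$ be a leaf and $c$ a point in its closure.
There is an increasing path $I(\tau)=(a(\tau),b(\tau))$, $0\leq\tau\leq|J|$, from $(c,c)$ to $J$ with $|I(\tau)|=\tau$, and there are disjoint intervals $g=(\tau_g,\tau_g')$ in $[0,|J|]$, called gaps, with the following properties.
\begin{enumerate}
\item If $\tau$ lies in no gap then $I(\tau)\in\hL$. During a gap $g$ only one end moves, and it sweeps out a leaf $K_g$.
\item Let $R=J\setminus\bigcup_gK_g$. The branch points $t\in R$ correspond bijectively to the gaps with $\tau_g>0$, in such a way that $J_t=I(\tau_g')$ and $\{J_t^-,J_t^+\}=\{I(\tau_g),K_g\}$.
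\item All but countably many $t\in R$ are an end of $I(\tau)$ for a unique $\tau$, and are tips with $J_t=I(\tau)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Gamma$ be a maximal chain in $\hL$ from $(c,c)$ to $J$.
It is compact and its members have distinct lengths.
Let $I(\tau)$ be the member of length $\tau$, when there is one.
The gaps are the components of the set of remaining $\tau$, and on them we interpolate linearly.

(1) Let $(a,b)\subset(a',b')$ be consecutive members of $\Gamma$.
By maximality, a leaf strictly inside $(a',b')$ lies in one of $(a',a)$, $(a,b)$, $(b,b')$.
Hence $(a,b')$, $(a',a)$, and $(b,b')$ cross no leaf and belong to $\hL$.
Since $(a,b')$ lies between the two members, $a=a'$ or $b=b'$.

(2) The points of $R$ are the points of $J$ that are ends of members of $\Gamma$.
If $\tau_g>0$, the common end of $I(\tau_g)$ and $K_g$ is a branch point of the stated form.
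Conversely, let $t\in R$ be a branch point, and let $I_0\in\Gamma$ have $t$ as an end.
Then $I_0\subset J_t\subset J$.
Each nondegenerate member of $\Gamma$ lies in $I_0$ or has $t$ in its closure, so it meets $J_t$ and is comparable with it.
Hence $J_t\in\Gamma$.
Smaller members lie in $J_t^-$ or $J_t^+$, so $J_t=I(\tau_g')$ for a gap $g$.
Since $t$ lies in neither $I(\tau_g)$ nor $K_g$, we have $\tau_g>0$ and $t$ is their common end.

(3) Consider $t>c$, the other case being symmetric.
Apart from countably many $t$, the time $\tau$ with $b(\tau)=t$ is unique and is not an end of a gap.
Then $I(\tau)$ is a limit of larger members of $\Gamma$, all of which contain $t$.
Every leaf containing $t$ contains $I(\tau)$, so $J_t=I(\tau)$.
\end{proof}

The functions $a(\tau)$ and $b(\tau)$ are Lipschitz.
Their derivatives satisfy $\dot a\leq0\leq\dot b$ and $\dot b-\dot a=1$.

\section{The Continuous Cluster Algebra}
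In this section we define the algebra and attach a variable to each indecomposable of $\CAR$.

\subsection{Definition and Exchange Relations}
Let $\cQ$ be the space of distributions $q=\sigma'$ with $\sigma\in L^2(0,1)$ complex valued.
We take $\sigma$ of mean zero and set $\|q\|=\|\sigma\|_2$.
The pairing $\langle q,\varphi\rangle=-\int\sigma\varphi'$ identifies $\cQ$ with the dual of $H_0^1(0,1)$.
Potentials that are smooth on $[0,1]$ are dense.

As in \cite{SS}, the equation $y''=qy$ means the system
\[ y'=\sigma y+z,\qquad z'=-\sigma^2y-\sigma z. \]
Its coefficients are integrable.
By Picard iteration, the solution $y$ with given initial data is an entire function of $q$ with values in $H^1(0,1)$.
The system has trace zero, so we may choose a pair of solutions $v=(y_1,y_2)$ with $\det(v,v')=y_1z_2-y_2z_1=1$.
It is unique up to $SL_2(\C)$.

\begin{definition}
The \ul{cluster variable} of $(a,b)\in\Delta$ is the entire function $X(a,b)=\det(v(a),v(b))$ of $q\in\cQ$.
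The \ul{continuous cluster algebra} $\cA$ is the $\C$-algebra that these functions generate.
We put $u(J)=X(J)/|J|$, and $u=1$ on the diagonal.
\end{definition}

At $q=0$ we have $u\equiv1$.
If a solution $y$ has no zero on $[a,b]$, reduction of order gives
\begin{equation}\label{eq:order}
X(a,b)=y(a)y(b)\int_a^b y(s)^{-2}\,ds.
\end{equation}
For $a<b<c<d$ the Pl\"ucker identity reads
\begin{equation}\label{eq:ptolemy}
X(a,c)X(b,d)=X(a,b)X(c,d)+X(a,d)X(b,c).
\end{equation}

\begin{definition}
Let $I\subset(0,1)$ be any interval.
Let $I^\e$ be the open interval obtained by moving each end that belongs to $I$ outward by $\e$.
The variable of $M_I$ is the germ of $X(I^\e)$ as $\e\to0^+$.
\end{definition}

By Proposition \ref{prop:compatible}, $I$ and $I'$ are not $\mathbf E$-compatible exactly when $I^\e$ and $(I')^\e$ cross for all small $\e$.
So \eqref{eq:ptolemy} gives an exchange relation for each incompatible pair.

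\subsection{The Variables of an $\mathbf E$-Cluster}
For a function $h$ on $\Delta$, write $\nabla h(t)=\partial_2h(J_t)$ at a right tip and $\nabla h(t)=-\partial_1h(J_t)$ at a left tip.

\begin{proposition}\label{prop:ratio}
Let $T$ be an $\mathbf E$-cluster containing $L$ and let $t$ be a tip.
Then $T$ contains an interval $I\ni t$ with interior $J_t$, and it contains $I'=I\setminus\{t\}$.
If $q$ is smooth and $X(J_t)\neq0$, then
\[ \frac{u(I^\e)}{u((I')^\e)}=1+\e\,\frac{\nabla u(t)}{u(J_t)}+O(\e^2). \]
\end{proposition}
\begin{proof}
Let $I$ be the intersection of the members of $T$ that contain $t$, and let $K\in T$.
If $t\in K$ then $I\subset K$.
Otherwise, either $K$ lies in all these members, so that $K\subset I'$, or a point separates $K$ from one of them, and hence from $I$.
Thus $I\in T$ by maximality.
Since $L\subset T$ we have $I\subset[a_t,b_t]$.
Since $I\cup J_t$ is an interval and $t\notin J_t$, compatibility gives $J_t\subset I$.
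So $I'$ is an interval, and the same three cases show $I'\in T$.
The formula is Taylor's theorem.
\end{proof}

\section{Cluster Tori}
In this section we prove that every lamination gives a chart.
The letter $C$ denotes absolute constants.

\subsection{Calculus along a Lamination}
\begin{definition}
Let $m$ be Lebesgue measure on the set of tips, plus an atom of mass $|J_t^-||J_t^+|/|J_t|$ at each branch point $t$.
For $f\in L^2(0,1)$ let $f^\pm(t)$ be the mean of $f$ over $J_t^\pm$, or $f(t)$ if this interval is degenerate.
\end{definition}

\begin{lemma}\label{lem:carleson}
If $0\leq\rho\in L^2(0,1)$, then $\int|J_t|\,(\rho^++\rho^-)^2\,dm\leq C\|\rho\|_2^2$.
In particular $\int|J_t|\,dm\leq C$.
\end{lemma}
\begin{proof}
Let $\rho^*$ be the uncentered Hardy--Littlewood maximal function, so that $\|\rho^*\|_2\leq C\|\rho\|_2$.
At almost every tip $\rho^\pm\leq\rho^*$.

For a branch point $t$, let $K_t$ be a shorter one of $J_t^\pm$.
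Then $m(\{t\})\leq|K_t|$, and $\rho^\pm(t)\leq2\rho^*(s)$ for every $s\in K_t$.
So the branch points contribute at most
\[ 16\int_0^1\rho^*(s)^2\sum_{t:\,s\in K_t}|J_t|\,ds. \]
For fixed $s$ the leaves $J_t$ in this sum are distinct and nested.
If $J_t\subsetneq J_{t'}$ then $t'\notin J_t$, so $J_t\subset K_{t'}$ and $|J_t|\leq\frac12|J_{t'}|$.
Hence the sum is at most $2$.
\end{proof}

\begin{definition}
For $h\in C^1(\Delta)$ set
\[ \rho_h(s)=\max_{a\leq s}|\partial_2h(a,s)|+\max_{b\geq s}|\partial_1h(s,b)|,\qquad \|h\|=\max|h|+\|\rho_h\|_2. \]
Let $\cB$ be the completion of $C^1(\Delta)$.
Let $\cB_0$ be the closure in $\cB$ of the $C^1$ functions that vanish on the diagonal.
\end{definition}

The space $\cB$ is a Banach algebra and $\cB_0$ is an ideal.
An element of $\cB$ is a continuous function $h$ whose derivatives $\partial_2h(\cdot,s)$ and $\partial_1h(s,\cdot)$ are defined and continuous for almost every $s$.
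These integrate to $h$, and so are determined by it.
Note that
\begin{equation}\label{eq:small}
|h(J)|\leq\int_J\rho_h\leq|J|^{1/2}\|h\|\qquad(h\in\cB_0,\ J\in\Delta).
\end{equation}

\begin{definition}
The \ul{jet} of $h\in\cB$ along $L$ consists of the restriction of $h$ to $\hL$ and the almost everywhere defined function $\nabla h$ on the tips.
Define functions of $t$, $m$-almost everywhere, by
\[ \nabla^+h=\frac{h(J_t)-h(J_t^-)}{|J_t^+|},\qquad \nabla^-h=\frac{h(J_t)-h(J_t^+)}{|J_t^-|},\qquad Dh=\nabla^+h+\nabla^-h, \]
where a quotient with zero denominator means $\nabla h(t)$.
\end{definition}

These functions depend only on the jet, and $|\nabla^\pm h|\leq\rho_h^\pm$.
Jets are multiplied by the Leibniz rule.

\begin{lemma}\label{lem:product}
Let $h\in\cB_0$ and $w\in\cB$.
Then $\|D(wh)\|_{L^2(m)}\leq\|w\|\,\|Dh\|_{L^2(m)}+C\|w\|\|h\|$.
If also $w\in\cB_0$, then $\|D(wh)\|_{L^2(m)}\leq C\|w\|\|h\|$.
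\end{lemma}
\begin{proof}
We have $D(wh)=w(J_t)Dh+h(J_t^-)\nabla^+w+h(J_t^+)\nabla^-w$.
By \eqref{eq:small} the last two terms together are at most $\|h\|\,|J_t|^{1/2}(\rho_w^++\rho_w^-)$ in modulus, and Lemma \ref{lem:carleson} applies.
If $w\in\cB_0$ the first term is bounded in the same way.
\end{proof}

Take a path as in Lemma \ref{lem:path} and times $\tau_1<\tau_2$ outside the gaps.
For $F\in C^1(\Delta)$, integrate the derivative of $F(I(\tau))$, substituting $t=b(\tau)$ and $t=a(\tau)$ outside the gaps.
Lemma \ref{lem:path}(3) gives
\begin{equation}\label{eq:chain}
F(I(\tau_2))-F(I(\tau_1))=\sum_{g\subset(\tau_1,\tau_2)}\bigl(F(I(\tau_g'))-F(I(\tau_g))\bigr)+\int_{R\cap I(\tau_2)\setminus I(\tau_1)}\nabla F\,dt.
\end{equation}
By continuity this holds for all $F\in\cB$.

\begin{lemma}\label{lem:ftc}
For $h\in\cB_0$ and $J\in L$ we have
\[ |J|\,h(J)=\int_J|J_t|\,Dh(t)\,dm(t). \]
Consequently $Dh$ determines the jet of $h$.
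\end{lemma}
\begin{proof}
By Lemma \ref{lem:carleson} and Cauchy--Schwarz, $\int|J_t||Dh|\,dm\leq C\|h\|$.
So we may assume that $h$ is $C^1$.
Put $F(I)=|I|h(I)$.
Then $\nabla F=|J_t|Dh$ at a tip, while at a branch point
\begin{equation}\label{eq:triangle}
F(J_t)-F(J_t^-)-F(J_t^+)=m(\{t\})\,|J_t|\,Dh(t).
\end{equation}
Apply \eqref{eq:chain} to a path from the midpoint of $J$ to $J$.
By Lemma \ref{lem:path}(2),
\[ F(J)=\int_R|J_t|Dh\,dm+\sum_gF(K_g), \]
and the $K_g$ are disjoint leaves of length at most $\frac12|J|$.
Repeat this in each $K_g$.
After $n$ steps the integral is over $J\setminus O_n$, where $O_n$ is a disjoint union of leaves $K$ of length at most $2^{-n}$.
The remaining sum $\sum|K|h(K)$ tends to $0$ by \eqref{eq:small}.
If $t\in\bigcap O_n$ then $J_t$ is degenerate, so this intersection is $m$-null.
The formula follows.
It recovers $h$ on $L$ from $Dh$, and then $\nabla h=Dh-h(J_t)/|J_t|$ at the tips.
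\end{proof}

The next lemma extends the unbalanced Haar bases of \cite{GS} to laminations.

\begin{lemma}\label{lem:haar}
The map $\cH\sigma=\sigma^+-\sigma^-$ is an isometry from $L^2(0,1)$ modulo constants onto $L^2(m)$.
\end{lemma}
\begin{proof}
For smooth $\sigma$ let $h(J)$ be the variance of $\sigma$ on $J$.
Direct computation gives $|J_t|Dh=|\cH\sigma|^2$, so Lemma \ref{lem:ftc} with $J=(0,1)$ shows that the norm is preserved.
For general $\sigma$, approximate by smooth functions in $L^2$ and almost everywhere.
It remains to show that the range is dense.

Let $s$ be a branch point.
Let $\sigma$ equal $\pm1/|J_s^\pm|$ on $J_s^\pm$ and $0$ elsewhere.
If $t\in J_s\setminus\{s\}$ then $\sigma$ is constant on $J_t\cup\{t\}$.
If $t\notin J_s$ then, by Lemma \ref{lem:points}, each of $J_t^\pm$ contains $J_s$ or misses it.
So $\cH\sigma$ is a nonzero multiple of the indicator function of $s$.

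Now let $f$ be bounded and supported on the tips with $|J_t|\geq\eta$, for some $\eta>0$.
Put
\[ w(s)=\int_{\{t:\,s\in J_t\}}\frac{f(t)}{|J_t|}\,dt,\qquad \sigma=f-w. \]
The mean of $\sigma$ over a leaf $J$ is
\[ \frac1{|J|}\int f(t)\Bigl(1_J(t)-\frac{|J_t\cap J|}{|J_t|}\Bigr)dt=-\int_{\{t:\,J_t\supsetneq J\}}\frac{f(t)}{|J_t|}\,dt. \]
For $J=J_s^\pm$ this equals $-w(s)$, by Lemma \ref{lem:points}.
Hence $\cH\sigma$ is $f$ at right tips, $-f$ at left tips, and $0$ at branch points.
These two kinds of functions span a dense subspace of $L^2(m)$.
\end{proof}

\subsection{The Torus of a Lamination}\label{sec:torus}
\begin{definition}
Let $\ft_L$ be the space of jets of those $h\in\cB_0$ with $Dh\in L^2(m)$, with norm $\|Dh\|_{L^2(m)}$.
The \ul{cluster torus} $\TT_L$ is the set of jets $x\in1+\ft_L$ such that $x(J)\neq0$ for all $J\in L$.
\end{definition}

For $p\in\cQ$ choose $f\in H^1$ with $f''=p$ and set
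\[ \ell_p(a,b)=f(a)+f(b)-\frac2{b-a}\int_a^bf. \]
This does not depend on the choice of $f$.

\begin{proposition}\label{prop:linear}
We have $\ell_p\in\cB_0$ and $\|\ell_p\|\leq C\|p\|$.
Taking the jet of $\ell_p$ is an isometric isomorphism $\cQ\to\ft_L$, and $D:\ft_L\to L^2(m)$ is onto.
\end{proposition}
\begin{proof}
Let $\sigma=f'$ have mean zero.
For smooth $p$, differentiation gives $\rho_{\ell_p}\leq C|\sigma|^*$.
The first claim follows by density.
Substitution gives $D\ell_p=\cH\sigma$.
Now apply Lemmas \ref{lem:ftc} and \ref{lem:haar}.
\end{proof}

Thus every element of $\ft_L$ has a representative $h\in\cB_0$ with $\|h\|\leq C\|Dh\|_{L^2(m)}$.
We use these representatives in all estimates.
By Lemma \ref{lem:product}, multiplication is bounded on $\ft_L$.
Since $\hL$ is compact, $\TT_L$ is open in $1+\ft_L$.

\begin{proposition}\label{prop:exp}
We have $\TT_L=\exp\ft_L$.
In particular $\TT_L$ is a connected abelian complex Lie group.
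\end{proposition}
\begin{proof}
For $k\in\cB_0$ the function $e^k-1-k$ is a product of two elements of $\cB_0$.
So by Lemma \ref{lem:product} the jet of $k$ lies in $\ft_L$ if and only if that of $e^k$ lies in $\TT_L$.
Let $x\in1+\cB_0$ have no zero on $L$.
We must find $k\in\cB_0$ such that $e^k$ and $x$ have the same jet.

The complement of $\hL$ in $\R^2$ is connected.
Indeed, a point $(a,b)\in\Delta\setminus\hL$ crosses some leaf $(c,d)$.
If $a<c<b<d$, then decreasing $a$ leads out of $\Delta$ without meeting $\hL$.
In the other case we increase $b$.
By Eilenberg's theorem, a nowhere zero continuous function on a compact plane set with connected complement has a continuous logarithm \cite[Chapter IV]{Bu}.
So $x$ has one on $\hL$, and we may take it to vanish on the diagonal.

Approximating this logarithm, we find $k_1\in C^1(\Delta)$, zero on the diagonal, with $|xe^{-k_1}-1|<\frac12$ on $\hL$.
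Let $0\leq\chi\leq1$ be smooth, equal to $1$ near $\hL$, and supported where this inequality holds.
Then $w=\chi\,(xe^{-k_1}-1)\in\cB_0$ satisfies $\|w^n\|\leq n2^{1-n}\|w\|$.
So $k=k_1+\log(1+w)$ lies in $\cB_0$, and $e^k=x$ near $\hL$.
\end{proof}

\subsection{Every Lamination Gives a Chart}
Let $N(q)$ denote the jet of $u$ along $L$.

\begin{lemma}\label{lem:entire}
The maps $q\mapsto u-1\in\cB_0$ and $N:\cQ\to1+\ft_L$ are well defined and entire.
The derivative of $N$ at $0$ is the isomorphism of Proposition \ref{prop:linear}.
\end{lemma}
\begin{proof}
Fix $q_0$.
The curve $s\mapsto[v(s)]$ in $\C\mathbb P^1$ has finite length, so it misses a point.
Hence some solution $y$ has no zero on $[0,1]$.
The same holds for $q$ near $q_0$ with the same initial data, and $y$, $y^{-1}$, $y^{-2}$ are holomorphic in $q$ with values in $H^1$.
Formula \eqref{eq:order} can be rewritten as
\[ u(a,b)-1=\tfrac12\bigl(y(b)-y(a)\bigr)\bigl(y(a)^{-1}-y(b)^{-1}\bigr)-\tfrac12\,y(a)y(b)\,\ell_{(y^{-2})''}(a,b). \]
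The first term is a product of two elements of $\cB_0$.
The second is an element of $\cB$ times some $\ell_p$.
By Lemma \ref{lem:product} and Proposition \ref{prop:linear}, both are bounded multilinear expressions in $y$, $y^{-1}$, $y^{-2}$, with values in $\cB_0$ and in $\ft_L$.
This proves holomorphy.

Near $q=0$ we may take $y=1+f+O(\|q\|^2)$ with $f''=q$.
The formula then gives $u-1=\ell_q+O(\|q\|^2)$.
\end{proof}

\begin{theorem}\label{thm:chart}
The set $U_L=\{q\in\cQ:X(J)\neq0\text{ for all }J\in L\}$ is open, and $N:U_L\to\TT_L$ is a biholomorphism.
Its inverse $\Xi$ is given, for $\varphi\in H_0^1$, by
\begin{equation}\label{eq:inverse}
\langle\Xi(x),\varphi\rangle=\int\frac{\bigl(\varphi\,Dx+x(J_t^+)(\varphi')^--x(J_t^-)(\varphi')^+\bigr)\,Dx}{x(J_t)\,x(J_t^-)\,x(J_t^+)}\,dm(t).
\end{equation}
\end{theorem}
\begin{proof}
The set $U_L=N^{-1}(\TT_L)$ is open by Lemma \ref{lem:entire}.

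\textbf{The map $\Xi$ is holomorphic.}
Write $x=1+h$.
The bracket in \eqref{eq:inverse} equals
\[ \varphi\,Dh-\cH(\varphi')+h(J_t^+)(\varphi')^--h(J_t^-)(\varphi')^+. \]
It is affine in $h$.
By \eqref{eq:small} and Lemmas \ref{lem:carleson} and \ref{lem:haar}, its norm in $L^2(m)$ is at most $C(1+\|Dh\|_{L^2(m)})\|\varphi'\|_2$.
The reciprocal of the denominator is a holomorphic map $\TT_L\to L^\infty(m)$.
So \eqref{eq:inverse} defines a holomorphic map $\Xi:\TT_L\to\cQ$.

\textbf{It is a left inverse.}
We show $\langle\Xi(N(q)),\varphi\rangle=\langle q,\varphi\rangle$ for $q\in U_L$.
By continuity we may assume that $q$ and $\varphi$ are smooth.
If $J=(a,b)$ and $X(J)\neq0$, the solution that agrees with $\varphi$ at $a$ and $b$ is
\begin{equation}\label{eq:interpolate}
\varphi_J(s)=\frac{X(s,b)\varphi(a)+X(a,s)\varphi(b)}{X(a,b)}.
\end{equation}
Let $\theta(J)$ be the mean of $q\,(\varphi-\varphi_J)$ over $J$.
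Substituting $s=a+r(b-a)$ shows that $\theta$ is smooth wherever $u\neq0$, including the diagonal, where it vanishes.
After multiplying by a cutoff equal to $1$ near $\hL$, we may apply Lemma \ref{lem:ftc}:
\[ \langle q,\varphi\rangle=\theta(0,1)=\int|J_t|\,D\theta\,dm. \]

We compute the integrand.
Let $a<t<b$, and suppose $X$ is nonzero on $J=(a,b)$, $J^-=(a,t)$, and $J^+=(t,b)$.
Let $\psi$ equal $X(a,\cdot)/X(J^-)$ on $[a,t]$, $X(\cdot,b)/X(J^+)$ on $[t,b]$, and $0$ elsewhere.
Then
\[ |J|\theta(J)-|J^-|\theta(J^-)-|J^+|\theta(J^+)=\bigl(\varphi(t)-\varphi_J(t)\bigr)\langle q,\psi\rangle. \]
Integrate $q\psi=\psi''$ over $J^-$ and $J^+$.
The Wronskian identity $\partial_2X(J^-)X(J^+)-X(J^-)\partial_1X(J^+)=X(J)$ gives
\begin{equation}\label{eq:tent}
\langle q,\psi\rangle=\frac{X(J)-X(J^-)-X(J^+)}{X(J^-)X(J^+)}=\frac{Du}{u(J^-)u(J^+)}.
\end{equation}
Here $D$ and the means $(\cdot)^\pm$ are formed with the triple $a<t<b$.
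From \eqref{eq:interpolate},
\[ \varphi(t)-\varphi_J(t)=\frac{|J^-||J^+|}{|J|}\cdot\frac{\varphi(t)Du+u(J^+)(\varphi')^--u(J^-)(\varphi')^+}{u(J)}. \]
Comparing with \eqref{eq:triangle}, we see that at a branch point $|J_t|D\theta$ is the integrand of \eqref{eq:inverse} for $x=N(q)$.
The computation holds for any such triple, so letting $b\downarrow t$ or $a\uparrow t$ gives the same identity at the tips.

\textbf{It is a right inverse.}
The holomorphic map $N\circ\Xi:\TT_L\to1+\ft_L$ is the identity on $N(U_L)$.
This set is a neighborhood of $1$, by Lemma \ref{lem:entire} and the inverse function theorem.
Since $\TT_L$ is connected, $N\circ\Xi$ is the identity everywhere.
In particular $\Xi$ takes values in $U_L$.
\end{proof}

\begin{example}
For the fan, every $t$ is a right tip.
Writing $h(t)$ for $h(0,t)$ we have $Dh=h'+h/t$, and $\ft_L=\{h\in H^1:h(0)=0\}$ by Hardy's inequality.
The inverse chart is $q=r'+r^2$, where $r=\partial_t\log X(0,t)$.
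This is the Miura map (compare \cite{KPST}).
Theorem \ref{thm:chart} thus provides a Miura map for each lamination.
\end{example}

\subsection{When the Leaves Suffice}
\begin{definition}\label{def:lambda}
Let $\lambda^+$ and $\lambda^-$ be the images under $t\mapsto J_t$ of Lebesgue measure on the right tips and on the left tips, respectively.
\end{definition}

\begin{theorem}\label{thm:leaves}
The map $q\mapsto(X(J))_{J\in L}$ is injective on $U_L$ if and only if $\lambda^+$ and $\lambda^-$ are mutually singular.
Otherwise all of its nonempty fibers are infinite-dimensional.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:chart}, the fibers are identified with translates of $V=\{h\in\ft_L:h|_L=0\}$.

Let $h\in V$ and let $\nu$ be the image of $\nabla h\,dt$ under $t\mapsto J_t$.
By \eqref{eq:chain}, $\nu$ vanishes on every segment of a maximal chain from $(c,c)$ to $(0,1)$, and hence on every Borel subset of that chain.
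Such a chain includes all leaves containing $c$, so countably many of them cover $L$.
Thus $\nu=0$.
Now $\nu=f_+\lambda^++f_-\lambda^-$, where $f_\pm(J)$ is the value of $\nabla h$ at the right or left end of $J$.
If $\lambda^+\perp\lambda^-$ then $\nabla h=0$, so $V=0$.

Suppose instead that the minimum $\lambda$ of the measures $\lambda^\pm$ is nonzero.
Let $\psi$ be a bounded Borel function on $L$.
By Proposition \ref{prop:linear} there is $h\in\ft_L$ with $Dh=0$ at branch points and $Dh=\pm(\psi\,d\lambda/d\lambda^\pm)(J_t)$ at right and left tips, respectively.
In Lemma \ref{lem:ftc} the two kinds of tips cancel, so $h\in V$.
Since $\lambda$ has no atoms, $V$ is infinite-dimensional.
\end{proof}

\begin{example}
The leaves suffice for the fan and for every countable lamination.
For the rainbow $\lambda^+=\lambda^-\neq0$.
So, in any $\mathbf E$-cluster containing the rainbow, the variables of the open intervals do not determine the other cluster variables.
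\end{example}

\section{Laurent Phenomenon and Positivity}
In this section we expand every cluster variable in every chart.

\subsection{Laurent Monomials and Laurent Series}
For a leaf $J$ and a Borel set $S$ of tips, define bounded linear forms on $\ft_L$ by
\[ [J](h)=h(J),\qquad [S](h)=\int_S\nabla h\,dt. \]

\begin{definition}\label{def:monomial}
The group of \ul{exponents} $\Lambda_L$ is the norm closure, in the dual of $\ft_L$, of the additive group generated by these forms.
The \ul{Laurent monomial} with exponent $\gamma\in\Lambda_L$ is the function on $\TT_L$ given by $x^\gamma=e^{\gamma(k)}$, where $x=e^k$.
On $U_L$ we write $u^\gamma$ for $N(q)^\gamma$.
\end{definition}

The generators give
\[ x^{[J]}=x(J),\qquad x^{[S]}=\exp\int_S\frac{\nabla x(t)}{x(J_t)}\,dt. \]
So $x^\gamma$ is independent of the choice of $k$ for the generators, and by continuity for all $\gamma$.
The monomial $u^{[S]}$ is the continuous product over $t\in S$ of the ratios in Proposition \ref{prop:ratio}, with $\e=dt$.

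\begin{definition}
A \ul{Laurent series} is a function $x\mapsto\int x^\gamma d\mu(\gamma)$ on $\TT_L$, where $\mu$ is a complex Borel measure on $\Lambda_L$ whose exponential moments $\int e^{r\|\gamma\|}d|\mu|$ are finite for all $r>0$.
\end{definition}

\begin{remark}\label{rmk:unique}
A Laurent series is an entire function of $k\in\ft_L$.
Laurent series form a ring, with the product given by convolution of measures.
Exponents are real on real jets, so the values at $x=e^{ik}$ with $k$ real form the Fourier transform of $\mu$ on a separable real Hilbert space.
Hence a Laurent series determines its measure.
\end{remark}

\subsection{The Random Path}
\begin{proposition}\label{prop:random}
Let $J=(a_0,b_0)\in\hL$ and $a_0\leq c\leq b_0$.
There is a random pair $(\Phi,\xi)$ in $\Lambda_L\times\{a_0,b_0\}$, with $\EE e^{r\|\Phi\|}<\infty$ for all $r$, such that
\[ v(c)=\EE\bigl[u^\Phi\,v(\xi)\bigr] \]
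for every smooth $q$ with $|u-1|<1$ on $\Delta$.
\end{proposition}
\begin{proof}
If $J$ is degenerate take $\Phi=0$.
Otherwise take a path from $(c,c)$ to $J$ as in Lemma \ref{lem:path}.

\textbf{The process.}
Let $\Pi$ be a Poisson process on $(0,|J|]$ with intensity $d\tau/\tau$.
Independently mark each $\tau\in\Pi$ ``left'' with probability $\dot b(\tau)$ and ``right'' with probability $-\dot a(\tau)$.
Almost surely $\Pi$ accumulates at $0$ and nowhere else.
Let $\xi(\tau)$ be the left or right end of $I(\tau)$, according to the last mark at or before $\tau$.
A \emph{turn} is a time at which the side changes.
The side is a Markov process, which turns at rate $\dot b/\tau$ from the right and at rate $-\dot a/\tau$ from the left.
Put $\xi=\xi(|J|)$.

\textbf{A martingale.}
Let $k=\log u$, a smooth function on $\Delta$ that vanishes on the diagonal.
Fix a time $\eta>0$ outside the gaps.
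Define a weight $W(\tau)$ for $\tau\geq\eta$ as follows.
Let $W(\eta)=1$.
Between turns let $\dot W=-W\,\partial_2k(I(\tau))\,\dot b$ on the right, and $\dot W=-W\,\partial_1k(I(\tau))\,\dot a$ on the left.
At a turn $\tau$ divide $W$ by $u(I(\tau))$.

Taking determinants with $v(a)$ and $v(b)$, one checks that for $\tau=b-a>0$
\[ v'(b)=\Bigl(\partial_2k+\frac1\tau\Bigr)v(b)-\frac{v(a)}{\tau u},\qquad v'(a)=\Bigl(\partial_1k-\frac1\tau\Bigr)v(a)+\frac{v(b)}{\tau u}, \]
where $k$ and $u$ are evaluated at $(a,b)$.
So the drifts of $W(\tau)v(\xi(\tau))$ on the right and on the left, namely
\[ W\dot b\Bigl(v'(b)-\partial_2k\,v(b)+\frac1\tau\Bigl(\frac{v(a)}u-v(b)\Bigr)\Bigr),\qquad W\dot a\Bigl(v'(a)-\partial_1k\,v(a)-\frac1\tau\Bigl(\frac{v(b)}u-v(a)\Bigr)\Bigr), \]
both vanish.
All rates and coefficients are bounded on $[\eta,|J|]$.
Dynkin's formula therefore gives
\begin{equation}\label{eq:dynkin}
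\EE\,v(\xi(\eta))=\EE\bigl[W(|J|)\,v(\xi)\bigr].
\end{equation}

\textbf{Averaging over the gaps.}
The weight involves intervals that are not leaves only when a turn occurs inside a gap.
A gap $g$ above $\eta$ contains at most one turn, which goes from the moving end to the fixed end.
Given that the process enters $g$ at the moving end, the turn has density $\tau_g\tau^{-2}$ on $g$ and total probability $|K_g|/\tau_g'$.
If it occurs at $\tau$, the gap contributes the factor $u(I(\tau_g))/u(I(\tau))^2$ to $W$.
By \eqref{eq:order}, applied to a solution vanishing at the fixed end,
\[ \int_g\frac{\tau_g}{\tau^2}\,\frac{u(I(\tau_g))}{u(I(\tau))^2}\,d\tau=X(I(\tau_g))\int_g\frac{d\tau}{X(I(\tau))^2}=\frac{X(K_g)}{X(I(\tau_g'))}. \]
So, given that there is a turn in $g$, the factor has mean $u(K_g)/u(I(\tau_g'))$.

Now condition on the sides at all times outside the gaps.
This determines $\xi$, the turns outside the gaps, and the finite set $G_1$ of gaps above $\eta$ that contain a turn.
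By the Markov property the positions of the turns in these gaps are conditionally independent.
Let $G_0$ be the set of gaps above $\eta$ spent entirely at the moving end.
Let $S$ be the set of tips in $R$ of the form $\xi(\tau)$ with $\tau>\eta$.
By Lemma \ref{lem:path}(3), the conditional mean of $W(|J|)$ is $u^{\Phi_\eta}$, where
\[ \Phi_\eta=-[S]+\sum_{g\in G_0}\bigl([I(\tau_g)]-[I(\tau_g')]\bigr)+\sum_{g\in G_1}\bigl([K_g]-[I(\tau_g')]\bigr)-\sum_{\substack{\text{turns }\tau>\eta\\ \text{outside the gaps}}}[I(\tau)]. \]
The term of a gap $g\in G_0$, evaluated on $h$, is at most $\int_{K_g}\rho_h$ in modulus.
The $K_g$ are disjoint, so the sum over $G_0$ converges in norm.
The other sums are finite.
Thus $\Phi_\eta$ is an element of $\Lambda_L$ that does not depend on $q$, and \eqref{eq:dynkin} becomes
\begin{equation}\label{eq:eta}
\EE\,v(\xi(\eta))=\EE\bigl[u^{\Phi_\eta}v(\xi)\bigr].
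\end{equation}

\textbf{Moments and the limit.}
For $\eta$ outside the gaps put
\[ Y(\eta)=\sum_{\substack{\tau\in\Pi,\ \tau\leq\eta\\ \text{outside the gaps}}}\sqrt\tau\ +\sum_{\substack{g\subset(0,\eta)\\ g\cap\Pi\neq\emptyset}}\sqrt{\tau_g'}. \]
Let $\eta<\eta'$ be outside the gaps.
In $(\Phi_\eta-\Phi_{\eta'})(h)$, the terms from $S$ and $G_0$ total at most $\int_{I(\eta')}\rho_h$, and the others are bounded by \eqref{eq:small}.
Hence
\begin{equation}\label{eq:cauchy}
\|\Phi_\eta-\Phi_{\eta'}\|\leq C\bigl(\sqrt{\eta'}+Y(\eta')\bigr),\qquad \|\Phi_\eta\|\leq C\bigl(1+Y(|J|)\bigr).
\end{equation}
A gap $g$ meets $\Pi$ with probability $1-\tau_g/\tau_g'$.
For $r>0$ and $\tau\leq1$ we have $e^{r\sqrt\tau}-1\leq(e^r-1)\sqrt\tau$.
Therefore
\begin{align*}
\EE e^{rY(|J|)}&=\exp\Bigl(\int_{\text{outside the gaps}}(e^{r\sqrt\tau}-1)\frac{d\tau}\tau\Bigr)\prod_g\Bigl(1+\frac{\tau_g'-\tau_g}{\tau_g'}\bigl(e^{r\sqrt{\tau_g'}}-1\bigr)\Bigr)\\
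&\leq\exp\Bigl((e^r-1)\int_0^1\frac{d\tau}{\sqrt\tau}\Bigr)<\infty.
\end{align*}

If there is a gap $(0,\eta)$, then all marks in it point to the fixed end.
So $\xi(\eta)=c$, and we take $\Phi=\Phi_\eta$.
Otherwise let $\eta\to0$ outside the gaps.
Almost surely $Y(\eta)\to0$, so by \eqref{eq:cauchy} the $\Phi_\eta$ converge to some $\Phi\in\Lambda_L$.
Also $\xi(\eta)\to c$.
The second bound in \eqref{eq:cauchy} gives the moments of $\Phi$ and lets us pass to the limit in \eqref{eq:eta} by dominated convergence.
\end{proof}

\subsection{The Expansion}
\begin{theorem}\label{thm:laurent}
Let $L$ be a lamination and $0\leq c<d\leq1$.
There is a unique probability measure $\mu$ on $\Lambda_L$, with all exponential moments finite, such that
\[ X(c,d)=(d-c)\int_{\Lambda_L}u^\gamma\,d\mu(\gamma)\qquad\text{for all }q\in U_L. \]
In particular every element of $\cA$ is a Laurent series in every chart.
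\end{theorem}
\begin{proof}
Let $(a,b)$ be the smallest leaf containing $(c,d)$.
We claim there is $t\in[c,d]$ with $(a,t),(t,b)\in\hL$.
If $a=c$ take $t=a$, and if $b=d$ take $t=b$.
Otherwise consider a path from the midpoint of $(c,d)$ to $(a,b)$.
Smaller leaves on it do not contain $(c,d)$, so their lengths are at most $b-a-\min(c-a,b-d)$.
Hence the path ends with a gap $g$, and $\tau_g>0$ because the starting point lies inside $(a,b)$.
Neither $I(\tau_g)$ nor $K_g$ contains $(c,d)$, so their common end is the required $t$.

Apply Proposition \ref{prop:random} to $c\in[a,t]$ and to $d\in[t,b]$, and take the pairs $(\Phi,\xi)$ and $(\Phi',\xi')$ to be independent.
The interval $(\xi,\xi')$ is one of $(a,t)$, $(a,b)$, $(t,t)$, $(t,b)$, so it lies in $\hL$.
For smooth $q$ near $0$,
\[ X(c,d)=\det(v(c),v(d))=\EE\bigl[(\xi'-\xi)\,u^{\Phi+\Phi'+[(\xi,\xi')]}\bigr], \]
where $[(t,t)]=0$.
Let $\mu$ be the law of the exponent, weighted by $(\xi'-\xi)/(d-c)$.
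It is a positive measure with all exponential moments finite.
Setting $q=0$ shows that its mass is $1$.

By continuity the formula holds for all $q$ near $0$.
By Theorem \ref{thm:chart} both sides are entire functions of $k\in\ft_L$, where $q=\Xi(e^k)$.
So they agree for all $k$, and hence on $U_L$ by Proposition \ref{prop:exp}.
Uniqueness and the last statement follow from Remark \ref{rmk:unique}.
\end{proof}

\begin{cor}
Let $q$ be real.
If $X(J)>0$ for all leaves $J$ of one lamination, then all cluster variables of nonempty open intervals are positive at $q$.
For every $L$, the chart $N$ identifies the set of such $q$ with the set of real jets in $\TT_L$ that are positive on $L$.
\end{cor}
\begin{proof}
Every Laurent monomial is positive at such a jet, so Theorem \ref{thm:laurent} gives the first claim.
The maps $N$ and $\Xi$ preserve reality, which gives the second.
\end{proof}

\begin{example}\label{xmp:laurent}
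For the fan put $x_t=X(0,t)$.
If $c>0$, then \eqref{eq:order} gives
\[ X(c,d)=\int_c^d\frac{x_cx_d}{x_t^2}\,dt. \]
This is an integral over the submodules $M_{(c,t)}$ of $M_{(c,d)}$, as proposed formally in \cite{IR}.
By uniqueness, $\mu$ is the image of $cd\,dt/((d-c)t^2)$ under $t\mapsto[(0,c)]+[(0,d)]-2[(0,t)]$.

For the dyadic lamination, the leaves containing $\frac13$ form an infinite zig-zag.
The process starting at $\frac13$ enters at least every second gap at the moving end, and then turns with probability $\frac12$.
The coefficients of the $[K_g]$ in its exponent record all these choices.
So the measure of $X(0,\frac13)$ has no atoms, although $L$ is countable.
\end{example}

\section{Embeddings and the Upper Cluster Algebra}
In this section we compare $\cA$ with the known algebras of type $A$ and with the functions on the union of the tori.

\subsection{Embeddings of Cluster Algebras}
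For $Z\subset[0,1]$ let $\mathcal P_Z$ be the $\C$-algebra with generators $p_{ab}$, for $a<b$ in $Z$, subject to the relations \eqref{eq:ptolemy}.
If $|Z|=n+3$, this is the homogeneous coordinate ring of $\mathrm{Gr}(2,n+3)$.
It is a domain of dimension $2n+3$, and it is the cluster algebra of type $A_n$ whose frozen variables are the sides of the polygon \cite{FZ2}.
If $Z$ is ordered like the integers, $\mathcal P_Z$ contains the cluster algebra of every triangulation of the infinity-gon \cite{GG}.

\begin{theorem}\label{thm:embed}
For every $Z\subset[0,1]$, the homomorphism $\mathcal P_Z\to\cA$ sending $p_{ab}$ to $X(a,b)$ is injective.
\end{theorem}
\begin{proof}
We may assume that $Z$ is finite, with $|Z|=n+3$.
The $2n+3$ sides and diagonals of a triangulation do not cross, so they are leaves of some lamination $L$.
Choose a smooth $h$ on $\Delta$ that vanishes near the diagonal and has prescribed values at these leaves.
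It is the product of itself and a cutoff function in $\cB_0$, so its jet lies in $\ft_L$.
Taking $q=\Xi(e^h)$ shows that these $2n+3$ variables assume arbitrary nonzero values.
Hence the image of $\mathcal P_Z$ has dimension $2n+3$, and the kernel is zero.
\end{proof}

For $Z=\{a_i\}$ the arc from $i$ to $j$ is sent to the variable of $M_{(a_i,a_j)}$.
This is the assignment used for the embeddings of cluster theories in \cite[Sections 6.2 and 6.3]{IRT}.
For $Z=[0,1]$ the theorem says that the exchange relations \eqref{eq:ptolemy} present $\cA$.

\subsection{The Upper Cluster Algebra}
Let $\cQ^\times=\{q\in\cQ:X(0,1)\neq0\}$.
Following \cite{BFZ}, we call the algebra of holomorphic functions on $\cQ^\times$ that are Laurent series in every chart the \ul{upper cluster algebra}.
It contains $\cA[X(0,1)^{-1}]$ by Theorem \ref{thm:laurent}.

\begin{theorem}\label{thm:upper}
We have $\bigcup_LU_L=\cQ^\times$.
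On each compact subset of $\cQ^\times$, every holomorphic function on $\cQ^\times$ is a uniform limit of elements of $\cA[X(0,1)^{-1}]$.
In particular this algebra is dense in the upper cluster algebra for the compact-open topology.
\end{theorem}
\begin{proof}
\textbf{The covering.}
Each $U_L$ lies in $\cQ^\times$, since $(0,1)\in L$.
Let $q\in\cQ^\times$.
By \eqref{eq:small} there is $\eta>0$ such that $u(J)\neq0$ whenever $|J|\leq\eta$.
Two zeros $s<s'$ of $X(0,\cdot)$ satisfy $X(s,s')=0$, so there are finitely many.
Choose $0=t_0<\dots<t_n=1$ with steps at most $\eta$ and $X(0,t_i)\neq0$ for $i>0$.
Let $L$ contain all the $(0,t_i)$ and $(t_{i-1},t_i)$.
Its other leaves have length at most $\eta$, so $q\in U_L$.

\textbf{Linear forms.}
Fix a compact set $\Omega\subset\cQ^\times$, and let $\overline\cA$ be the uniform closure of $\cA[X(0,1)^{-1}]$ on $\Omega$.
We show that $q\mapsto\langle q,\varphi\rangle$ lies in $\overline\cA$ for each $\varphi\in H_0^1$.
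We may assume that $\varphi$ is smooth.

Choose $r$ so that the open set $V=\{q:\|u-1\|<r\}$ contains $\Omega$.
Let $n>4r^2$.
On $V$ we have $|u(J)-1|\leq\frac12$ whenever $|J|\leq1/n$.
By the geometric series, $X(J)^{-1}\in\overline\cA$ for each $J=(\frac{i-1}n,\frac in)$.
Let $\varphi_n$ be the function equal to $\varphi_J$ on each such $J$.
It is a linear combination, with coefficients $\varphi(i/n)$, of functions $\psi$ as in \eqref{eq:tent}.
That formula extends to all $q\in V$ by continuity, so $q\mapsto\langle q,\varphi_n\rangle$ lies in $\overline\cA$.

Differentiating \eqref{eq:interpolate} gives, for $s\in J$ and a constant $C_\varphi$ depending only on $\varphi$,
\[ |\varphi_n'(s)|\leq C_\varphi\Bigl(1+\rho_u(s)+\frac1{|J|}\int_J\rho_u\Bigr). \]
So $\|\varphi_n'\|_2$ is bounded on $V$, uniformly in $n$.
The holomorphic functions $\langle q,\varphi_n\rangle$ are therefore locally uniformly bounded, and hence equicontinuous.
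They converge to $\langle q,\varphi\rangle$ when $q$ is smooth.
So they converge uniformly on $\Omega$.

\textbf{Holomorphic functions.}
Let $f$ be holomorphic on $\cQ^\times$, and write $G=X(0,1)$.
Finite rank orthogonal projections of $\cQ$ approximate the identity uniformly on $\Omega$.
So there is one, $P$, such that $f\circ P$ is as close to $f$ on $\Omega$ as we like and $|G\circ P/G-1|<\frac12$ there.
The function $G\circ P$ is entire in finitely many linear forms, so it lies in $\overline\cA$.
By the geometric series its reciprocal does too.

The map $z\mapsto(z,1/G(z))$ embeds $P(\cQ)\cap\cQ^\times$ as a closed submanifold of the finite-dimensional space $P(\cQ)\times\C$.
By Cartan's extension theorem, a holomorphic function on such a submanifold is the restriction of an entire function.
Hence $f\circ P$ is an entire function of $P$ and $1/(G\circ P)$, and it lies in $\overline\cA$.
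\end{proof}

\end{document}
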